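\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{thm}{{\sc Theorem}}
\newtheorem{lem}{{\sc Lemma}}
\newtheorem{defn}{{\sc Definition}}

\newcommand{\qed}{\hspace*{\fill} Q.E.D.}
\newcommand{\qqed}{\hspace*{\fill} $\Box$}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\head}[1]{\vspace{5mm}\noindent{\sc #1. \quad}}

\title{On degenerations of Lagrangian fibrations\\ and of their singular strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lagrangian fibrations of projective manifolds whose two-form is
only generically non-degenerate. We prove that every non-constant simple
factor of the generic fibre has as many moduli as its dimension, has a
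Donagi--Markman cubic with non-zero Hessian, and degenerates to a
non-compact semi-abelian variety. In particular a smooth fibration of
this kind is isotrivial. As an application, a stratum of singular fibres
of a Lagrangian fibration which has the expected dimension either
degenerates further or is isotrivial. We show that a stratum with no
further degeneration occurs on an eightfold of Kummer type.
\end{abstract}

\section{Introduction}

Matsushita \cite{mat1,mat2} proved that a fibre space structure of a
projective irreducible symplectic manifold is an equidimensional
Lagrangian fibration. A smooth base is a projective space by Hwang
\cite{hwang}. Recent preprints remove the smoothness assumption
\cite{openai} and show that every non-trivial nef isotropic line bundle
defines such a fibration \cite{em}. We are concerned with the singular
fibres in higher codimension. Along a stratum of singular fibres the
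symplectic form induces a smaller integrable system, but the induced form
may degenerate. This leads to the following notion.

\begin{defn}
A generically symplectic fibration is a surjective morphism
$\pi : Y \to Z$ from a projective manifold of dimension $2m$ to a
projective variety of dimension $m$, with a holomorphic two-form $\sigma$
on $Y$, such that:
\begin{enumerate}
 \item $\sigma^{m}$ is not identically zero.
 \item A general fibre of $\pi$ is an abelian variety on which $\sigma$
       vanishes.
\end{enumerate}
\end{defn}

No condition is imposed on $K_Y$. For $m=1$ these are the elliptic
surfaces with a non-zero two-form. At a general point $z$, the form
$\sigma$ identifies $T_zZ$ with $H^{1,0}(Y_z)$, and the differential of
the period map becomes a cubic form on $H^{1,0}(Y_z)$. This is the cubic
of Donagi and Markman \cite{dm}.

After a generically finite base change, the generic fibre is isogenous to
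$A_0\times A_1\times\cdots\times A_r$, where $A_0$ is constant and the
other factors are geometrically simple and not isotrivial. We say that
$A_i$ {\it degenerates} if the closure of its image in the moduli space
of polarized abelian varieties is not compact. Our main result is the
following.

\begin{thm}\label{main}
For a generically symplectic fibration, each factor $A_i$ with $i\ge1$
has the following properties.
\begin{enumerate}
 \item Its image in the moduli space has dimension $\dim A_i$.
 \item At a general point, the restriction of the cubic to
       $H^{1,0}(A_i)$ has non-zero Hessian determinant.
 \item It degenerates.
\end{enumerate}
In particular, a generically symplectic fibration with potentially good
reduction everywhere is isotrivial.
\end{thm}

Now let $f : X\to B$ be a Lagrangian fibration of a projective symplectic
$2n$-fold over a smooth base.

\begin{defn}
The abelian part of a fibre $X_b$ is the abelian variety, up to isogeny,
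attached to ${\rm Gr}^W_1H^1(X_b,\Q)$. We denote its dimension by $a(b)$.
A stratum of $f$ is an irreducible closed subvariety $S\subset B$ such
that $a(b)=\dim S$ for a general point $b\in S$.
\end{defn}

Every subvariety $S$ satisfies $\dim S\le a(b)$ at its general point.
This is a form of $\delta$-regularity (cf.\ \cite{dcks}), and it is
recovered in Step 6. Thus the strata are the subvarieties of the expected
dimension.

\begin{thm}\label{strata}
Let $S$ be a stratum of $f$ of dimension $m>0$.
\begin{enumerate}
 \item Either $S$ contains a point $b$ with $a(b)<m$, or the abelian
       parts form an isotrivial family over a dense open subset of $S$.
 \item Assume that this family is isotrivial with fibre $A$, and that $X$
       is irreducible symplectic. Then the transcendental part $T$ of
       $H^2(X,\Q)$ is a Hodge substructure of
       $H^1(A,\Q)\otimes H^1(S',\Q)$, where $S'$ is a projective manifold
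       generically finite over $S$. If moreover $t=\dim T\ge5$ and the
       Hodge group of $T$ is ${\rm SO}(T)$, then
       $2m\ge 2^{\lfloor (t-1)/2\rfloor}$.
\end{enumerate}
\end{thm}

For instance, if $t\ge21$ and the Hodge group is ${\rm SO}(T)$, every
stratum with $0<m<512$ contains a more degenerate fibre. In general the
second alternative in (1) cannot be omitted.

\head{Example}
Let $J$ be a very general principally polarized abelian surface with real
multiplication by ${\mathbb Z}[(1+\sqrt5)/2]$. The unit $(3+\sqrt5)/2$
gives a second principal polarization. Since $J$ is simple, the two theta
divisors $\Theta_1,\Theta_2$ are smooth curves of genus two, and
$\Theta_1.\Theta_2=3$. The line bundle $L={\cal O}(\Theta_1+\Theta_2)$
has type $(1,5)$. Let $X$ be a fibre of the Albanese map of the moduli
space of sheaves with Mukai vector $(0,L,1)$, stable for a generic
polarization, chosen so that the determinant is $L$. It is an irreducible
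symplectic eightfold of Kummer type with a Lagrangian fibration
$f:X\to|L|={\mathbb P}^4$ \cite{debarre,yoshioka}. The members of $|L|$
which are the sum of a translate of $\Theta_1$ and a translate of
$\Theta_2$ form a surface $S$. We show in Step 7 that $a(b)=2$ at
{\it every} point of $S$.

\head{Remark}
If $\pi$ is smooth and $\sigma$ is non-degenerate everywhere, the base is
a compact special K\"ahler manifold, and isotriviality follows from Lu's
proof of Freed's conjecture \cite{lu}. That proof needs a complete
metric, and completeness is lost where $\sigma$ degenerates. For
primitive symplectic varieties, Theorem \ref{main} (1) amounts to
Matsushita's conjecture on the variation, which Bakker \cite{bakker}
proved after work of van Geemen and Voisin \cite{vgv}. Step 2 is in the
spirit of these two papers, and the spin representation argument for
Theorem \ref{strata} (2) comes from \cite{vgv}. Cubics with vanishing
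Hessian are the obstacle met by Voisin in \cite{voisin}. The use of
Ax--Schanuel theorems to control such ranks is due to Andr\'e, Corvaja
and Zannier \cite{acz} and to Gao \cite{gao}. Keel and Sadun \cite{ks}
used the pointwise vanishing of Chern forms on compact subvarieties of
${\cal A}_m$. Grushevsky, Mondello, Salvati Manni and Tsimerman
\cite{gmst} showed that a compact subvariety through a Hodge generic
point has dimension at most $m-1$, which covers Step 5 for a Hodge
generic factor. Other compact subvarieties can have much larger
dimension, so (3) does not follow from (1) by counting dimensions.

The question behind this note is whether every Lagrangian fibration of an
irreducible symplectic manifold has a fibre with $a(b)=0$. We do not
settle it. Theorem \ref{strata} gives one step of the natural induction,
but we do not prove that the new locus contains a stratum, and the
Example shows that the induction can stop on a given component.

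\section{Proof of Theorems}

We use three known results. The first is due to Deligne and Andr\'e.

\begin{thm}[\cite{hodge,andre}]\label{monodromy}
Let $V$ be a polarized integral variation of Hodge structure on a smooth
connected quasi-projective variety, and $G$ the identity component of the
Zariski closure of its monodromy. Then $G$ is semisimple and normal in
the generic Mumford--Tate group, its Lie algebra is a subvariation of
${\rm End}\,V$, and the lifted period map takes values in one orbit of
$G(\R)^+$.
\end{thm}

The second is Satake's classification.

\begin{thm}[{\cite[\S 1.3]{shimura}}]\label{satake}
Let $\fs=\fs^{-1}\oplus\fs^0\oplus\fs^1$ be a graded simple complex Lie
algebra with $\fs^{-1}\ne0$, and $U$ an irreducible representation on
which the grading element has exactly two eigenvalues. Up to isomorphism,
one of the following holds.
\begin{enumerate}
 \item $U$ is the standard representation of $\mathfrak{sl}_N$,
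       $\mathfrak{sp}_{2N}$ or $\mathfrak{so}_{2N}$.
 \item $\fs=\mathfrak{sl}_N$, $U=\Lambda^k\C^N$ and $\dim\fs^{-1}=N-1$.
 \item $\fs=\mathfrak{so}_{q+2}$ is graded by an isotropic line,
       $\dim\fs^{-1}=q$, and $U$ is a spin or half-spin representation.
\end{enumerate}
For the grading in {\rm (3)}, only spin and half-spin representations
occur.
\end{thm}

The third is a case of the Ax--Schanuel theorem of Mok, Pila and
Tsimerman.

\begin{thm}[\cite{mpt}]\label{ax}
Let $u:D\to\Gamma\backslash D$ be the uniformization of a connected
Shimura variety. Let $W\subset D$ and $S\subset\Gamma\backslash D$ be
irreducible algebraic subvarieties, and $R$ an analytic component of
$W\cap u^{-1}(S)$. If $\dim R>\dim W+\dim S-\dim D$, then $u(R)$ lies in
a proper weakly special subvariety.
\end{thm}

The argument is divided as follows.
\begin{enumerate}
 \item The two-form gives a closed one-form and a cubic;
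 \item The null space of the cubic is flat;
 \item The monodromy group is a product of symplectic groups;
 \item The Hessian of the cubic does not vanish;
 \item Every non-constant factor degenerates;
 \item Theorem \ref{strata} holds;
 \item The surface in the Example has no further degeneration.
\end{enumerate}

\noindent
{\sc Step 1. \quad} The two-form gives a closed one-form and a cubic.

\vspace{5mm}
\noindent
Let $Z$ be a smooth connected quasi-projective variety and $V$ a
polarized integral variation of Hodge structure of weight one on $Z$. We
write $Q$ for the polarization, $\nabla$ for the connection and
$F=V^{1,0}$ for the Hodge bundle. We call an algebraic section $\theta$
of $\Omega^1_Z\otimes F$ {\it admissible} if $\nabla\theta=0$ and the
restriction of $\theta$ to every algebraic curve in $Z$ is square
integrable for the Hodge metric. This property is preserved by shrinking
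$Z$, by finite \'etale covers, and by orthogonal projection to a
subvariation.

\begin{lem}\label{form}
Let $\pi:Y\to\bar Z$ be a morphism of projective varieties, where $Y$ is
smooth and possibly disconnected. Assume that $\pi$ is smooth of pure
relative dimension $d\ge1$ over a smooth open subset $Z$. Let $\sigma$ be
a holomorphic two-form on $Y$ which vanishes on the fibres over $Z$. For
$\xi\in T_zZ$, let $\theta(\xi)$ be the restriction to $Y_z$ of the
contraction of $\sigma$ with a lift of $\xi$. Then $\theta$ is an
admissible form for $R^1\pi_*\Q$.
\end{lem}
{\sc Proof of lemma. \quad}
The form $\theta(\xi)$ does not depend on the lift, because $\sigma$
vanishes on $Y_z$. Thus $\theta$ is the algebraic section defined by
$\sigma$ in the first graded piece of the Koszul filtration of
$\Omega^\bullet_Y$. The differential induced on these pieces is the
Gauss--Manin connection, so $d\sigma=0$ gives $\nabla\theta=0$.

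Polarize the variation by a K\"ahler form $\eta$ on $Y$. Contract
$\sigma\wedge\bar\sigma\wedge\eta^{d-1}$ with lifts of $\xi$ and
$\bar\xi$, and restrict to $Y_z$. The only term which survives is
$\pm\theta(\xi)\wedge\overline{\theta(\xi)}\wedge\eta^{d-1}$. Hence the
squared norm of $\theta$ on a curve is a constant multiple of the
integral of $\sigma\wedge\bar\sigma\wedge\eta^{d-1}$ over the preimage of
the curve. This integral is finite.
\qqed

\vspace{5mm}
In Steps 1--5 we consider any $V$ with an admissible form $\theta$ such
that
\begin{equation}\label{onto}
 \theta:T_Z\to F \quad\mbox{is generically surjective.}
\end{equation}
For a generically symplectic fibration, the form of Lemma \ref{form} is
generically bijective because $\sigma^m\ne0$. We prove the three
assertions of Theorem \ref{main} for all such pairs $(V,\theta)$. After
shrinking $Z$ and taking a finite \'etale cover, we may assume that
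$\theta$ is surjective everywhere, that the monodromy is trivial modulo
$3$, and that its Zariski closure $G$ is connected. Let $p$ be the period
map to the fine moduli space with level $3$ structure.

For $\xi\in T_zZ$, put $q_\xi(v,w)=Q(\nabla_\xi v,w)$. This is a
symmetric bilinear form on $F_z$, and $q_\xi=0$ exactly when
$dp(\xi)=0$. Since $F$ is isotropic, $\nabla\theta=0$ implies
$$
 q_\xi(\theta(\xi'),w)=q_{\xi'}(\theta(\xi),w).
$$
If $\theta(\xi)=0$, this equation and the surjectivity of $\theta$ give
$q_\xi=0$. Therefore
$$
 C(\theta(\xi),v,w)=q_\xi(v,w)
$$
defines a symmetric trilinear form $C$ on $F_z$. Its null space
$K_z=\{v \mid C(v,\cdot,\cdot)=0\}$ has two descriptions:
\begin{equation}\label{null}
 K_z=\theta(\ker dp_z)=\bigcap_{\xi\in T_zZ}\ker q_\xi .
\end{equation}

\head{Step 2} The null space of the cubic is flat.

\vspace{5mm}
\noindent
Shrinking $Z$, we may assume that $p(Z)$ is smooth and that
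$p:Z\to p(Z)$ is smooth and topologically locally trivial. Let $P_s$ be
the fibre over $s$. The variation is constant on $P_s$. By the second
description in (\ref{null}), $K_z$ depends only on $s=p(z)$, and we write
$K_s$ for it. By the first, $\theta|_{P_s}$ is a one-form with values in
$K_s$, and its values span $K_s$.

Let $\ell$ be a non-zero linear form on $K_s$. Then
$\ell\circ\theta|_{P_s}$ is a non-zero algebraic one-form which is square
integrable on every curve. It therefore has no pole on a smooth
compactification of $P_s$, and so it has a non-zero period. It follows
that
$$
 K_s=\mbox{the span of }\ \int_\gamma\theta, \qquad
 \gamma\in H_1(P_s,{\mathbb Z}).
$$
When $\gamma$ moves continuously with $s$, its period is a flat section
of $V_\C$ by Stokes' theorem. Hence $K$ is a flat subbundle of $V_\C$,
and $K_z$ is stable under $G$.

\head{Step 3} The monodromy group is a product of symplectic groups.

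\vspace{5mm}
\noindent
Fix a point $z$ and drop it from the notation. By Theorem
\ref{monodromy}, the Lie algebra $\fg$ of $G$ has a Hodge grading
$\fg_\C=\fg^{-1}\oplus\fg^0\oplus\fg^1$, and every $q_\xi$ has the form
$Q(g\,\cdot,\cdot)$ with $g\in\fg^{-1}$. Every simple ideal of $\fg_\C$
is graded.

\begin{lem}\label{sp}
Let $\fs$ be a simple ideal of $\fg_\C$ with $\fs^{-1}\ne0$. Then
$U=\fs V_\C$ is irreducible under $\fs$, and $\fs=\mathfrak{sp}(U)$. The
other simple ideals act trivially on $U$.
\end{lem}
{\sc Proof of lemma. \quad}
Let $U$ be any non-trivial irreducible representation of $\fs$ which
occurs in $V_\C$, and $U\otimes M$ its isotypic component. The operator
defining the Hodge grading is the sum of the grading element of $\fs$ and
an operator commuting with $\fs$. The sum has two eigenvalues, and the
first summand has at least two on $U$. Thus the second is a scalar on
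$M$, and
$$
 U=U^1\oplus U^0, \qquad F\cap(U\otimes M)=U^1\otimes M .
$$
In particular the degree $-1$ parts of the other ideals kill
$U\otimes M$.

Let $E$ be the sum of the isotypic components of $U$ and $U^*$. The
decomposition $V_\C=E\oplus E^\perp$ is graded and stable under $\fg$.
Hence $C$ is the direct sum of its restrictions to $F\cap E$ and
$F\cap E^\perp$, and the null space of the first restriction is
$K\cap E$. By Step 2 this is an $\fs$-stable subspace of $F$. Since
$\fs^{-1}$ maps $F$ into $V^{0,1}$, it kills $K\cap E$. As $\fs$ is
simple, all of $\fs$ kills $K\cap E$. Therefore
\begin{equation}\label{nonull}
 K\cap E=0 .
\end{equation}

Suppose that $U\not\cong U^*$. Then $E$ is the sum of two isotropic
$\fg$-stable graded subspaces, and $C$ vanishes whenever two of its
arguments lie in the same one. So $C=0$ on $F\cap E$, contrary to
(\ref{nonull}).

Thus $U\cong U^*$ and $Q|_E=b_U\otimes b_M$, with $b_U$ and $b_M$
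non-degenerate. Fix $u_1,u_2,u_3\in U^1$. By the shape of the forms
$q_\xi$ and the symmetry of $C$, there are linear forms $\lambda,\mu$ on
$M$ such that
$$
 C(u_1\otimes x,u_2\otimes y,u_3\otimes w)
 =\lambda(x)\,b_M(y,w)=\mu(y)\,b_M(x,w).
$$
If $\dim M\ge2$, we can take $y\ne0$ with $\mu(y)=0$, and we get
$\lambda=0$. This again contradicts (\ref{nonull}). Hence $\dim M=1$. So
$U$ is a symplectic representation and the other ideals act trivially on
it. By (\ref{nonull}) the map $v\mapsto C(v,\cdot,\cdot)$ is injective on
$U^1$, which gives
\begin{equation}\label{size}
 \tfrac12\dim U\le\dim\fs^{-1}.
\end{equation}

We go through Theorem \ref{satake}. In case (1), $U$ is symplectic only
if $\fs=\mathfrak{sp}(U)$. In case (2), it is symplectic only if $N=2k$
with $k$ odd. For $k=1$ we have $\fs=\mathfrak{sp}_2$, and for $k\ge3$ we
have $\frac12\binom{2k}{k}>2k-1$, contrary to (\ref{size}). In case (3),
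it is symplectic only if $q\equiv1,2,3 \pmod 8$. The values $q=1,3$ give
$\mathfrak{sp}_2$ and $\mathfrak{sp}_4$, and $\mathfrak{so}_4$ is not
simple. For $q\ge9$ we have
$\frac12\dim U=2^{\lfloor(q-1)/2\rfloor}>q$, contrary to (\ref{size}).
So the only non-trivial representation of $\fs$ in $V_\C$ is the standard
representation of a symplectic algebra, and it occurs once.
\qqed

\vspace{5mm}
Let $\fh$ be a $\Q$-simple ideal of $\fg$. If $\fh^{-1}=0$, then $\fh$
commutes with the Weil operator and its real adjoint group is compact.
The image of the monodromy in this group is discrete and Zariski dense,
which is impossible. So Lemma \ref{sp} applies to one simple ideal of
$\fh_\C$. Its conclusion is invariant under Galois conjugation, and hence
it holds for all of them. We obtain an orthogonal decomposition of
variations
$$
 V_\Q=V_\Q^G\oplus\bigoplus_{\fh}\fh V_\Q .
$$
The first summand is constant. The others are irreducible over $\Q$ and
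pairwise non-isomorphic, and they remain so on finite covers. They
correspond to $A_1,\ldots,A_r$.

From now until the end of Step 5, we replace $V$ by one summand $\fh V$
and $\theta$ by its projection. The cubic is replaced by its restriction.
We write $m$ for the rank of $F$. Then $G$ is $\Q$-simple and
$$
 V_\C=U_1\oplus\cdots\oplus U_e, \qquad G_\C=\prod_j{\rm Sp}(U_j).
$$
The $U_j$ are graded and mutually orthogonal. Complex conjugation
permutes them, and $Q(U_j,\bar U_j)\ne0$ by the Hodge--Riemann relations.
Hence each $U_j$ is a real Hodge structure. None of them lies in $F$, so
$K=0$ by Step 2. By (\ref{null}) and Step 1, $\ker dp=\ker\theta$, and so
$dp$ has rank $m$. This proves Theorem \ref{main} (1).

\head{Step 4} The Hessian of the cubic does not vanish.

\vspace{5mm}
\noindent
The Hodge circle preserves each $U_j$ and $Q$, so it lies in $G(\R)$. Its
conjugacy class $D$ is the product of the Siegel spaces of the $U_j$. The
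generic Mumford--Tate group of $V$ is generated by $G$ and the scalars.
The period map factors through a connected Shimura variety
$\Gamma\backslash D$. The closure $S$ of its image has dimension $m$, and
a very general point of $S$ is Hodge generic in $\Gamma\backslash D$.
Choose a lift $x\in D$ of such a point and a smooth local branch $S_1$ of
$u^{-1}(S)$ at $x$, over which the period map is a submersion.

Assume that the Hessian determinant of $C$ vanishes identically at every
point of $Z$. Then for every $v\in F_z$ the map
\begin{equation}\label{higgs}
 T_zZ\to F_z^*=V_\C/F_z, \qquad
 \xi\mapsto q_\xi(v,\cdot)=C(v,\theta(\xi),\cdot)
\end{equation}
fails to be surjective. Consider
$$
 \Phi:\{(y,v)\mid y\in S_1,\ v\in F_y\}\to V_\C, \qquad \Phi(y,v)=v .
$$
Both sides have dimension $2m$. The image of $d\Phi$ contains $F_y$, and
modulo $F_y$ it is the image of (\ref{higgs}). So $\Phi$ has rank less
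than $2m$ everywhere. Therefore each fibre of $\Phi$ has positive
dimension at each of its points.

Take $v\in F_x$ with a non-zero component in every $U_j$, and put
$$
 W=\{y\in D\mid v\in F_y\}.
$$
The Lagrangian subspaces of $U_j$ containing a given non-zero vector form
a smooth subvariety of codimension $\frac12\dim U_j$. Thus $W$ is
algebraic of codimension $m$, and $\dim W+\dim S-\dim D=0$. On the other
hand, $W\cap S_1\cong\Phi^{-1}(v)$ has positive dimension at $x$. By
Theorem \ref{ax}, $u(x)$ lies on a proper weakly special subvariety of
positive dimension. A weakly special subvariety through a Hodge generic
point is the image of an orbit of a normal $\Q$-subgroup of $G$. Since
$G$ is $\Q$-simple, it is a point or the whole of $\Gamma\backslash D$.
This contradiction proves Theorem \ref{main} (2).

\head{Step 5} Every non-constant factor degenerates.

\vspace{5mm}
\noindent
Assume that the closure of $p(Z)$ is compact. Then $p$ extends to some
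smooth projective compactification $\bar Z$, and so does $V$. As a real
bundle, $F^*$ is the flat bundle $V_\R$, whose structure group preserves
a lattice. Its Euler class is torsion by \cite{sullivan}. Hence
$c_m(F)=0$ in $H^{2m}(\bar Z,\R)$.

Let $e_1,\ldots,e_m$ be a unitary basis of $F_z$, and define
$(1,0)$-forms by $\alpha_{jk}(\xi)=q_\xi(e_j,e_k)$. By \cite{griffiths},
the curvature of the Hodge metric is
$\Omega_{jl}=\sum_k\alpha_{jk}\wedge\bar\alpha_{lk}$. For
$v=\sum v_ke_k$, put $\beta_j(v)=\sum_kv_k\alpha_{jk}$. These forms are
the components of (\ref{higgs}). Let $\mu$ be the standard complex
Gaussian measure on $F_z$. Wick's formula gives
$$
 \det(\sqrt{-1}\,\Omega)=
 \int_{F_z}\ \bigwedge_{j=1}^m
 \left(\sqrt{-1}\,\beta_j(v)\wedge\overline{\beta_j(v)}\right)d\mu(v).
$$
Indeed, the right hand side is a sum over the pairings of the $\beta_j$
with the $\bar\beta_l$, and reordering the one-forms produces the sign of
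the corresponding permutation.

The integrand is a semipositive form, and it is non-zero exactly when
(\ref{higgs}) is surjective. By Step 4 this happens for some $z$ and $v$.
Thus, for a K\"ahler form $\kappa$,
$$
 \int_{\bar Z}c_m(F)\,\kappa^{\dim\bar Z-m}>0,
$$
which is a contradiction. The proof of Theorem \ref{main} is complete.

\head{Step 6} Theorem \ref{strata} holds.

\vspace{5mm}
\noindent
By \cite{mat2}, every component of every fibre of $f$ is Lagrangian. In
particular $f$ is flat. Fix an ample class $h$ on $X$ and put
$$
 Q_b(\alpha,\beta)=\int_{[X_b]}\alpha\,\beta\,h^{n-1}, \qquad
 \alpha,\beta\in H^1(X_b,\Q),
$$
where $[X_b]$ is the cycle of the fibre, with its multiplicities. The
quotient $V_b={\rm Gr}^W_1H^1(X_b,\Q)$ is the image of $H^1(X_b,\Q)$ in
the cohomology of a resolution of the components. The form $Q_b$ descends
to a polarization of $V_b$. Hence $Q_b$ has rank $2a(b)$.

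\begin{lem}\label{local}
The function $a$ is lower semicontinuous. If it is constant on a
subvariety $S$, then the spaces $V_b$ form a local system on $S$.
\end{lem}
{\sc Proof of lemma. \quad}
For $b'$ near $b$, the cycles $[X_{b'}]$ and $[X_b]$ are homologous in a
neighbourhood which retracts onto $X_b$. So the specialization map
$H^1(X_b,\Q)\to V_{b'}$ preserves the forms, and $a(b)\le a(b')$. If
equality holds, this map is surjective and its kernel is the radical of
$Q_b$. It then induces an isomorphism $V_b\cong V_{b'}$.
\qqed

\begin{lem}\label{reduce}
Let $S\subset B$ be an irreducible closed subvariety. Over a dense open
subset of $S$, the spaces $V_b$ form a variation of Hodge structure with
an injective admissible form $\theta:T_S\to F$.
\end{lem}
{\sc Proof of lemma. \quad}
Let $Y_0$ be a resolution of the disjoint union of the reduced components
of $f^{-1}(S)$. Obtain $Y_1$ in the same way from $Y_0\times_XY_0$. Both
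are smooth over a dense smooth open subset of $S$. For $b$ in this
subset, \cite{hodge} gives
$$
 V_b=\ker\left({\rm pr}_1^*-{\rm pr}_2^*:
 H^1(Y_{0,b},\Q)\to H^1(Y_{1,b},\Q)\right).
$$
Thus $V$ is a subvariation of the first cohomology of $Y_0\to S$. The
pull-back of the symplectic form vanishes on $Y_{0,b}$, so Lemma
\ref{form} gives an admissible form $\theta$. The two pull-backs of the
symplectic form to $Y_1$ agree. Hence $\theta$ takes values in $V$.

Suppose that $\theta(\xi)=0$. Choose $y\in Y_{0,b}$ such that
$T_yY_{0,b}$ maps onto the tangent space $\Lambda$ of a component of
$X_b$ at a smooth point. Lift $\xi$ to $T_yY_0$. The image of the lift in
$T_X$ is orthogonal to $\Lambda$. Since $\Lambda$ is Lagrangian, this
image lies in $\Lambda$, and so $\xi=0$.
\qqed

\vspace{5mm}
Let $S$ be a stratum of dimension $m$. Then $F$ has rank $m$, so the form
of Lemma \ref{reduce} satisfies (\ref{onto}), and Steps 1--5 apply. If
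$V$ is not isotrivial, one of its factors degenerates. Then there is a
punctured disc in the open part of $S$, with centre in $S$, around which
$V$ has infinite monodromy. By Lemma \ref{local}, $a$ is not constant on
$S$, and so $a(b)<m$ for some $b\in S$. This proves (1).

For (2), choose a projective manifold $S'$, generically finite over $S$,
on an open subset of which $V$ is the constant Hodge structure
$H^1(A,\Q)$. Let $\pi:Y'\to S'$ be a smooth projective model of the base
change of $Y_0$, with a rational K\"ahler class $\eta$. By the global
invariant cycle theorem \cite{hodge} and semisimplicity, $V$ lifts to a
Hodge substructure of $H^1(Y',\Q)$. The formula
$$
 \tau\otimes\alpha\mapsto\pi_*(\tau|_{Y'}\,\alpha\,\eta^{n-1})
$$
defines a morphism of Hodge structures $T\otimes V\to H^1(S',\Q)(-1)$. If
$\tau$ is the symplectic form and $\alpha\in V^{0,1}$, its value is, up
to sign, the holomorphic one-form
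$$
 \xi\mapsto\int_{Y'_b}\theta(\xi)\wedge\alpha\wedge\eta^{n-1}.
$$
This is non-zero for a suitable $\alpha$. Using the polarization of $V$,
we get a non-zero morphism $T\to V\otimes H^1(S',\Q)$. It is injective
because $T$ is irreducible.

Suppose that $t\ge5$ and that the Hodge group of $T$ is ${\rm SO}(T)$.
The Hodge group of $V\oplus H^1(S',\Q)$ is reductive and maps onto
${\rm SO}(T)$. So its complex Lie algebra has a simple ideal
$\mathfrak{so}(T_\C)$, graded by the isotropic line $T^{2,0}$. The
grading element has three eigenvalues on $T_\C$, and at most two on each
irreducible constituent of a Hodge structure of weight one. Hence this
ideal cannot act trivially on $V_\C$. By Theorem \ref{satake}, $V_\C$
contains a spin or half-spin representation. Therefore
$2m\ge2^{\lfloor(t-1)/2\rfloor}$.

\head{Step 7} The surface in the Example has no further degeneration.

\vspace{5mm}
\noindent
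For a smooth curve $C_s\in|L|$, the fibre $X_s$ is a translate of the
kernel of ${\rm Jac}(C_s)\to J$. So $H^1(X_s,\Q)$ is the orthogonal
complement of $H^1(J,\Q)$ in $H^1(C_s,\Q)$. The monodromy invariant part
of $H^2(X_s,\Q)$ is the image of $H^2(X,\Q)$, which has rank one for a
Lagrangian fibration of an irreducible symplectic manifold. Hence $Q_s$
is a multiple of the intersection form of $C_s$.

The system $|L|$ has no base point, so the universal curve over $|L|$ is
smooth. We apply the local invariant cycle theorem \cite[6.2.9]{bbd} to
it and to $f$. The classes invariant under the local monodromy at $b$ are
the images of $H^1(C_b,\Q)$ and of $H^1(X_b,\Q)$ respectively. Since
$H^1(J,\Q)$ is constant and non-degenerate of rank $4$, we obtain
$$
 2a(b)=(\mbox{rank of the intersection form on }H^1(C_b,\Q))-4 .
$$
The classes of $\Theta_1$ and $\Theta_2$ differ. So for every $b\in S$,
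the curve $C_b$ is reduced and has two smooth components of genus two.
The rank on the right is therefore $8$, and $a(b)=2$. Finally, each
translate of $\Theta_1$ is completed to a member of $|L|$ by exactly one
translate of $\Theta_2$, so $\dim S=2$. Thus $S$ is a stratum on which
$a$ is constant.
\qed

\begin{thebibliography}{99}
\bibitem{andre} Y.~Andr\'e,
 {\it Mumford--Tate groups of mixed Hodge structures and the theorem of
 the fixed part}\/, Compositio Math., {\bf 82} (1992), 1--24.
\bibitem{acz} Y.~Andr\'e, P.~Corvaja and U.~Zannier,
 {\it The Betti map associated to a section of an abelian scheme}\/,
 Invent. Math., {\bf 222} (2020), 161--202.
\bibitem{bakker} B.~Bakker,
 {\it A short proof of a conjecture of Matsushita}\/, arXiv:2209.00604.
\bibitem{bbd} A.~Beilinson, J.~Bernstein and P.~Deligne,
 {\it Faisceaux pervers}\/, Ast\'erisque, {\bf 100} (1982).
\bibitem{dcks} M.A.~de Cataldo, Y.-J.~Kim and C.~Schnell,
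 {\it Meromorphic group actions and the support theorem for Lagrangian
 fibrations}\/, arXiv:2607.12312.
\bibitem{debarre} O.~Debarre,
 {\it On the Euler characteristic of generalized Kummer varieties}\/,
 Amer. J. Math., {\bf 121} (1999), 577--586.
\bibitem{hodge} P.~Deligne,
 {\it Th\'eorie de Hodge II, III}\/, Publ. Math. IH\'ES, {\bf 40} (1971),
 5--57, and {\bf 44} (1974), 5--77.
\bibitem{shimura} P.~Deligne,
 {\it Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques
 de construction de mod\`eles canoniques}\/, Proc. Sympos. Pure Math.,
 {\bf 33}, part 2 (1979), 247--289.
\bibitem{dm} R.~Donagi and E.~Markman,
 {\it Cubics, integrable systems, and Calabi--Yau threefolds}\/,
 Israel Math. Conf. Proc., {\bf 9} (1996), 199--221.
\bibitem{em} P.~Engel and M.~Mauri,
 {\it Hyperk\"ahler SYZ conjecture}\/, arXiv:2610.12277; and
 independently OpenAI, {\it The strong hyperk\"ahler SYZ conjecture}\/,
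 preprint (2026).
\bibitem{gao} Z.~Gao,
 {\it Generic rank of Betti map and unlikely intersections}\/,
 Compositio Math., {\bf 156} (2020), 2469--2509.
\bibitem{vgv} B.~van Geemen and C.~Voisin,
 {\it On a conjecture of Matsushita}\/, Int. Math. Res. Not. (2016),
 3111--3123.
\bibitem{griffiths} P.~Griffiths,
 {\it Periods of integrals on algebraic manifolds III}\/,
 Publ. Math. IH\'ES, {\bf 38} (1970), 125--180.
\bibitem{gmst} S.~Grushevsky, G.~Mondello, R.~Salvati Manni and
 J.~Tsimerman, {\it Compact subvarieties of the moduli space of complex
 abelian varieties}\/, arXiv:2404.06009.
\bibitem{hwang} J.-M.~Hwang,
 {\it Base manifolds for fibrations of projective irreducible symplectic
 manifolds}\/, Invent. Math., {\bf 174} (2008), 625--644.
\bibitem{ks} S.~Keel and L.~Sadun,
 {\it Oort's conjecture for $A_g\otimes\C$}\/, J. Amer. Math. Soc.,
 {\bf 16} (2003), 887--900.
\bibitem{lu} Z.~Lu,
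 {\it A note on special K\"ahler manifolds}\/, Math. Ann., {\bf 313}
 (1999), 711--713.
\bibitem{mat1} D.~Matsushita,
 {\it On fibre space structures of a projective irreducible symplectic
 manifold}\/, Topology, {\bf 38} (1999), 79--83; Addendum, {\bf 40}
 (2001), 431--432.
\bibitem{mat2} D.~Matsushita,
 {\it Equidimensionality of Lagrangian fibrations on holomorphic
 symplectic manifolds}\/, Math. Res. Lett., {\bf 7} (2000), 389--391.
\bibitem{mpt} N.~Mok, J.~Pila and J.~Tsimerman,
 {\it Ax--Schanuel for Shimura varieties}\/, Ann. of Math., {\bf 189}
 (2019), 945--978.
\bibitem{openai} OpenAI,
 {\it Projective-space bases of Lagrangian fibrations}\/, preprint
 (2026); see also Y.-J.~Kim, arXiv:2611.29056.
\bibitem{sullivan} D.~Sullivan,
 {\it La classe d'Euler r\'eelle d'un fibr\'e vectoriel \`a groupe
 structural ${\rm SL}_n({\mathbb Z})$ est nulle}\/, C. R. Acad. Sci.
 Paris, {\bf 281} (1975), 17--18.
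\bibitem{voisin} C.~Voisin,
 {\it Torsion points of sections of Lagrangian torus fibrations and the
 Chow ring of hyper-K\"ahler manifolds}\/, in {\it Geometry of moduli}\/,
 Abel Symp., {\bf 14} (2018), 295--326.
\bibitem{yoshioka} K.~Yoshioka,
 {\it Moduli spaces of stable sheaves on abelian surfaces}\/,
 Math. Ann., {\bf 321} (2001), 817--884.
\end{thebibliography}
\end{document}
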